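# The exact minimax error exponent of fixed-budget best-arm identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax error exponent of fixed-budget best-arm identification for every number of arms. The result covers Gaussian, Bernoulli and bounded rewards with the standard complexity $H_1$, and Gaussian rewards with the static-oracle complexity. A simple variant of Successive Rejects, in which rejected arms can be recalled, attains the exponent. For these complexities this answers two open questions of Komiyama, Tsuchiya and Honda: their oracle rate $R^{\rm go}$ is achievable, and a tractable optimal algorithm exists. We also show that $R^{\rm go}$ is not achievable for arbitrary complexities. The proof resembles Franchini's least-action approach to generalized Pólya urns.

## 1. The problem and previous results

There are $K\ge2$ arms with unknown means. An *instance* is a mean vector $\mu$ with a unique best arm $i^*(\mu)$. Its gaps are $\Delta_j=\mu_{i^*}-\mu_j$ for $j\ne i^*$. Given a budget $T$, an algorithm draws $T$ samples adaptively and recommends an arm.

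We consider two models: Gaussian rewards with common variance $\sigma^2$, and Bernoulli rewards with means in $(0,1)$, for which we put $\sigma^2=1/4$. Write $\mathrm{kl}(x,y)$ for the Kullback–Leibler divergence between the laws with means $x$ and $y$.

For a complexity $H(\mu)>0$, Komiyama, Tsuchiya and Honda [10] study the minimax rate
$$R^*(H)=\sup_{\text{algorithms}}\ \inf_\mu\ H(\mu)\liminf_{T\to\infty}\frac1T\log\frac1{P_\mu(\text{error})}.$$
They bound it above by
$$R^{\rm go}(H)=\sup_{u(\cdot),\,J(\cdot)}\ \inf_x\ \inf_{\mu:\ i^*(\mu)\ne J(x)}H(\mu)\sum_i u_i(x)\,\mathrm{kl}(x_i,\mu_i),$$
where $x$ is a mean vector, $u(x)$ a probability vector and $J(x)$ an arm. This is the rate of an oracle that knows the final empirical means before it allocates the samples.

They regard $R^{\rm go}$ as unlikely to be achievable and leave the question open. They express $R^*$ as a limit of optimizations over functions of more and more variables, and they ask for a tractable, provably optimal algorithm.

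The case of two Gaussian arms is solved in [7]. For $K\ge3$ the best previous results are as follows.

**The complexity $H_1=\sum_j\Delta_j^{-2}$.** The rate has order $1/\log K$ [1, 2], and this order is attainable without knowing $T$ [9]. For Gaussian arms, Khair and Komiyama [8] proved
$$\frac1{\sigma^2D_K}\le R^*(H_1)\le\frac1{\sigma^2B_K},\qquad B_K=\frac{43}7+\sum_{m<K}\frac2m,\quad D_K=4+\sum_{m<K}\Big(\frac2m+\frac2{m^2}\Big).\tag{1}$$
The ratio $B_K/D_K$ is at least $11/12$ and tends to $1$, but the bounds differ for every $K\ge3$. They also show that the lower bound is the best rate of Successive Rejects over all deterministic schedules. They leave optimality outside the Gaussian model open.

**The static oracle.** For Gaussian arms, the best fixed allocation for a known $\mu$ has error exponent $1/H_{\rm so}$ [5], where
$$H_{\rm so}=\min_u\max_{j\ne i^*}\frac{2\sigma^2(1/u_{i^*}+1/u_j)}{\Delta_j^2}$$
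and $u$ ranges over probability vectors. Thus $\rho_K=1/R^*(H_{\rm so})$ is the price of not knowing $\mu$. Degenne [3] proved $\rho_K\ge\frac3{80}\log K$. Goldberger [6] improved this to
$$\rho_K\ge1+\sum_{m=2}^{K-1}(1+\sqrt m)^{-2}.\tag{2}$$

## 2. Results

Call $H$ *regular* if $H=f(\Delta)^{-2}$, where $f:(0,\infty)^{K-1}\to(0,\infty)$ is symmetric, concave, homogeneous of degree one, and at most a constant times $\min_j\Delta_j$. The complexities $H_1$, $H_{\rm so}$ and $(\min_j\Delta_j)^{-2}$ are regular (Section 7).

Such an $f$ is superadditive and positive, hence nondecreasing. For $1\le m\le K-1$ put
$$f_m(\Delta_1,\dots,\Delta_m)=\lim_{M\to\infty}f(\Delta_1,\dots,\Delta_m,M,\dots,M).$$
Each $f_m$ has the properties listed for $f$, and $f_{m+1}(\Delta,y)\le f_m(\Delta)$. Define
$$w_1=2f_1(1)^2,\qquad w_a=\sup_{\Delta\in(0,\infty)^{a-1}}\Big\{f_{a-1}(\Delta)^2-\sum_{j<a}w_j(\Delta_j-1)^2\Big\}\quad(2\le a\le K),\tag{3}$$
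and $W=w_1+\dots+w_K$. We will see that $w_1=w_2\ge\dots\ge w_K>0$.

### The algorithm

Put $L=\sqrt T$, $n_r=\lceil Lw_r\rceil+1$ and $\bar n=\sum_r n_r$. A *pull* draws $s=\lfloor T/\bar n\rfloor$ samples from one arm. The *count* of an arm is its number of pulls so far.

Arms are ranked by their current empirical means, with ties broken by a fixed order. A set $F$ of arms is *full* if its total count is at least the sum of the $|F|$ smallest numbers $n_r$. The empty set is full.

> **Successive Rejects with Recall.** Pull each arm once. Then repeat until $\bar n$ pulls have been made:
>
> 1. Find the largest bottom segment of the current ranking that is full, and call its arms *frozen*.
> 2. Pull an unfrozen arm with the smallest count.
>
> Recommend the top-ranked arm.

The frozen set is recomputed at every step. It never contains all arms before the end. If the ranking never changes, the arm of rank $r$ receives $n_r$ pulls, as in Successive Rejects [1].

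**Theorem 1.** *Let $K\ge2$ and let $H$ be regular.*

*(a) In both the Gaussian and the Bernoulli model,*
$$R^*(H)=R^{\rm go}(H)=\frac1{2\sigma^2W}.$$

*(b) There are $C$ and $T_0$, depending only on $K$ and $f$, such that for $T\ge T_0$ and every instance with $\sigma^2$-sub-Gaussian rewards, the algorithm above satisfies*
$$P_\mu(\text{error})\le\exp\Big(-\big(1-CT^{-1/2}\big)\frac{T}{2\sigma^2WH(\mu)}+C\sqrt T\log T\Big).$$

Consequently the minimax rate is the same over all $\sigma^2$-sub-Gaussian rewards, and, with $\sigma^2=1/4$, over all rewards in $[0,1]$.

**Corollary 2.**

*(a) For $H_1$ we have $w_1=w_2=2$ and $w_3=4/7$. With three arms, $R^*(H_1)$ equals $7/(64\sigma^2)$ for Gaussian rewards and $7/16$ for Bernoulli rewards. The lower bound in (1) is strict for all $K\ge3$, so no deterministic schedule makes Successive Rejects optimal. The upper bound is strict for all $K\ge4$.*

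*(b) We have $\rho_3=(1+\sqrt2)/2$, and $\rho_K=\log K+c+o(1)$ for a constant $c$. The bound (2) is strict for all $K\ge3$.*

Some assumption on $H$ is necessary.

**Proposition 3.** *For three Gaussian arms there is a finite positive complexity $H$ with $R^*(H)<R^{\rm go}(H)$.*

### Method and credit

Franchini [4] studies urns whose next draw depends on their current composition. By comparison with independent sampling, he assigns each trajectory an action, an integral of local relative entropies. The exponent of a terminal event is then the least action over whole trajectories, which need not be straight lines.

Our algorithm is an urn with $K$ colours, driven by its composition and by the running means. Let $Y_{j,l}$ be the average of the samples in the $l$-th pull of arm $j$. Let $N_j$ and $x_j$ be that arm's final count and empirical mean. Up to the factor $s/(2\sigma^2)$, the Gaussian action is
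$$A(\mu)=\sum_j\sum_{l\le N_j}(Y_{j,l}-\mu_j)^2=\sum_jN_j(x_j-\mu_j)^2+V,\qquad V=\sum_j\sum_{l\le N_j}(Y_{j,l}-x_j)^2.\tag{4}$$

The oracle rate sees only straight trajectories, for which $V=0$. A real algorithm can end with counts that do not match the final ranking. We show that for our rule this forces the trajectory to bend, and that the resulting $V$ pays for the mismatch.

Our rule is discontinuous, so the theorems of [4] do not apply as stated, and we prove the required bound directly. Large-deviation analyses of adaptive sampling also appear in [10, 12]. The widely separated instances in Section 4 follow [6, 8].

**Notation.** We write $|p|=\sum_jp_j$. We write $y\prec z$ if the two vectors have the same sum and, for each $k$, any $k$ entries of $y$ sum to at most the $k$ largest entries of $z$. This holds if and only if $y$ is a convex combination of permutations of $z$ [11].

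## 3. The schedule

Call $u\in[0,\infty)^K$ *feasible* if, for every $2\le a\le K$,
$$u_ac^2+\sum_{j<a}u_j(\Delta_j-c)^2\ge f_{a-1}(\Delta)^2\qquad\text{for all }c\in\mathbb R,\ \Delta\in(0,\infty)^{a-1}.\tag{$F_a$}$$
Feasible vectors have positive entries: take $c=\Delta_j=1$ for $u_a$, and $a=2$, $c=0$ for $u_1$.

Let
$$\mathcal P_m=\{p\in[0,\infty)^m:\ p\cdot\Delta\ge f_m(\Delta)\text{ for all }\Delta\}.$$
This set is closed, convex and invariant under permutations, and it does not contain $0$.

**Lemma 4.** *For positive $u$, condition $(F_a)$ holds if and only if some $p\in\mathcal P_{a-1}$ satisfies*
$$\frac{|p|^2}{u_a}+\sum_{j<a}\frac{p_j^2}{u_j}\le1.\tag{5}$$

*Proof.* Given $p$, apply Cauchy–Schwarz to $f_{a-1}(\Delta)\le|p|c+\sum_jp_j(\Delta_j-c)$.

Conversely, let $U$ be the set of $z\in\mathbb R^{a-1}$ such that $u_ac^2+\sum_ju_j(z_j-c)^2<1$ for some $c$. It is open and convex, and it contains $0$. By $(F_a)$ it is disjoint from the convex set $\{f_{a-1}\ge1\}$. Hence some $p$ satisfies $p\cdot z<1$ on $U$ and $p\cdot z\ge1$ on $\{f_{a-1}\ge1\}$.

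Monotonicity of $f_{a-1}$ gives $p\ge0$, and homogeneity gives $p\in\mathcal P_{a-1}$. The left side of (5) equals $(\sup_Up\cdot z)^2$. ∎

**Lemma 5.** *The vector $w$ is feasible, satisfies $w_1=w_2\ge\dots\ge w_K$, and minimizes $|u|$ over feasible $u$. Each $w_a$ with $a\ge2$ is the least value satisfying $(F_a)$, given the earlier entries.*

*Proof.* The feasible set is closed and convex. It contains the constant vector with entries $2f_1(1)^2$. So a minimizer $u$ exists.

Swapping $u_1$ and $u_2$ preserves feasibility: in $(F_2)$ replace $c$ by $\Delta_1-c$, and elsewhere use symmetry. If $k\ge2$ and $u_k<u_{k+1}$, swapping these two entries also preserves feasibility. Indeed, $(F_k)$ improves, the new $(F_{k+1})$ follows from the old $(F_k)$, and the other conditions are unchanged up to symmetry. After sorting $u$ and averaging its first two entries, we may assume $u_1=u_2\ge\dots\ge u_K$.

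Suppose that for some $k\ge2$, condition $(F_k)$ still holds when $u_k$ is slightly decreased. For each $a>k$ choose $p$ as in (5), minimizing $\sum_jp_j^2/u_j$ among the elements of $\mathcal P_{a-1}$ with the same sum. We claim that
$$p_k/u_k\le p_i/u_a\qquad\text{for all }i<a.$$
This is clear if $p_i\ge p_k$. If $p_i<p_k$, moving a little mass from $k$ to $i$ stays in $\mathcal P_{a-1}$. Minimality then gives $p_k/u_k\le p_i/u_i\le p_i/u_a$. Summing the claim over $i$ yields
$$\frac{p_k}{u_k}\le\frac{|p|}{(a-1)u_a}.$$

Now decrease $u_k$ by $\varepsilon$, and increase each $u_a$ with $a>k$ by $\frac32\varepsilon(a-1)^{-2}$. By the last display, the left side of (5) has negative derivative at $\varepsilon=0$ for every $a>k$. So the new vector is feasible for small $\varepsilon$. Its sum is smaller, because $\frac32(\pi^2/6-1)<1$. This is a contradiction.

Thus each $u_k$ with $k\ge2$ is the least value allowed by $(F_k)$. Condition $(F_2)$ reads $u_1u_2/(u_1+u_2)\ge f_1(1)^2$, so $u_1=2f_1(1)^2$. In $(F_k)$ the cases $c\le0$ follow from the cases $c>0$, and these reduce to $c=1$ by homogeneity. Hence $u$ obeys (3), and $u=w$. ∎

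Since (5) is jointly convex in $(p,u_a)$, each $w_a$ is the value of a convex program in $a$ variables. For $H_1$, Hölder's inequality gives the explicit form $\mathcal P_m=\{p\ge0:\sum_jp_j^{2/3}\ge1\}$. Once $w$ is computed, the algorithm needs only running averages and $O(\sqrt T)$ sorts.

## 4. The oracle rate and the converse

**Proposition 6.** *In both models, $R^*(H)\le R^{\rm go}(H)=1/(2\sigma^2W)$.*

*Proof.* Let $0<R<\max(R^*,R^{\rm go})$. We first show that for every instance $x$ there is a probability vector $u$ with
$$H(\mu)\sum_iu_i\,\mathrm{kl}(x_i,\mu_i)\ge R\qquad\text{whenever }i^*(\mu)\ne i^*(x).\tag{6}$$

If $R<R^{\rm go}$, take an oracle rule of value greater than $R$. It must have $J(x)=i^*(x)$, since otherwise $\mu=x$ gives the value $0$. This proves (6).

If $R<R^*$, take an algorithm of rate greater than $R$. Let $E$ be the event that it recommends $i^*(x)$, and let $T_i$ be its number of samples from arm $i$. The chain rule and the data-processing inequality give the standard bound [7, Lemma 1]
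$$\sum_i\mathbb E_x[T_i]\,\mathrm{kl}(x_i,\mu_i)\ge P_x(E)\log\frac1{P_\mu(E)}-\log2.$$
We have $P_x(E)\to1$, and $E$ is an error under $\mu$. So any subsequential limit $u$ of $(\mathbb E_x[T_i]/T)_i$ satisfies (6).

Apply (6) to $x_j=\frac12-\varepsilon^{2(K-j)+2}$. Let $\varepsilon\to0$ along a sequence on which the resulting probability vectors converge, and call the limit $u$.

Fix $a\ge2$, $c\in\mathbb R$ and $\Delta\in(0,\infty)^{a-1}$. Put $\delta=\varepsilon^{2(K-a)+1}$ and
$$\mu_a=\tfrac12+\delta c,\qquad\mu_j=\tfrac12+\delta(c-\Delta_j)\ \ (j<a),\qquad\mu_j=x_j\ \ (j>a).$$
The ratio $(\frac12-x_j)/\delta$ tends to $0$ for $j\le a$ and to $\infty$ for $j>a$. Hence $i^*(\mu)=a$ for small $\varepsilon$, and $\delta^2H(\mu)\to f_{a-1}(\Delta)^{-2}$.

In both models $\mathrm{kl}(y,z)=(1+o(1))(y-z)^2/(2\sigma^2)$ as $y,z\to\frac12$. Passing to the limit in (6) shows that $u/(2\sigma^2R)$ satisfies $(F_a)$. By Lemma 5, $W\le1/(2\sigma^2R)$. So both rates are at most $1/(2\sigma^2W)$.

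For the lower bound on $R^{\rm go}$, label the arms so that $x_1\ge\dots\ge x_K$, and take $u(x)=w/W$ and $J(x)=1$. Suppose $i^*(\mu)=a\ge2$, and take $p$ from Lemma 4 for $w$. Then
$$H(\mu)^{-1/2}\le\sum_{j<a}p_j(\mu_a-\mu_j)\le|p|(\mu_a-x_a)+\sum_{j<a}p_j(x_j-\mu_j)\le\Big(\sum_jw_j(x_j-\mu_j)^2\Big)^{1/2}.$$
Finally use $\mathrm{kl}(y,z)\ge(y-z)^2/(2\sigma^2)$, which is Pinsker's inequality in the Bernoulli model. ∎

## 5. Trajectories of the algorithm

This section is deterministic. It uses only that $n_1\ge\dots\ge n_K\ge2$ are integers. Put $S_k=\sum_{r>k}n_r$, so that a set of $K-k$ arms is full when its total count is at least $S_k$. A full set stays full.

**Lemma 7.**

1. *If some count exceeds $n_{k+1}$, then every set of $K-k$ arms is full.*
2. *Every subset of a full set is full.*
3. *The final counts satisfy $N\prec n$.*

*Proof.* (1) Put $t=n_{k+1}$, and consider the first pull that raises a count above $t$. Just before it, all counts are at most $t$. Let $b$ be the number of unfrozen arms. They all have count $t$, since the pulled arm has the smallest count among them.

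The frozen set is full, and it ceases to be full when the lowest unfrozen arm is added. Hence $t<n_b$, and so $b\le k$. The total count is therefore at least $bt+S_b\ge kt+S_k$. Removing any $k$ arms leaves at least $S_k$.

(2) Let $F$ be full with $|F|=K-k\ge2$, and let $j\in F$. If the count of $j$ is at most $n_{k+1}$, then $F\setminus\{j\}$ has total count at least $S_{k+1}$. Otherwise the count of $j$ exceeds $n_{k+2}$, and (1) shows that $F\setminus\{j\}$ is full.

(3) The totals are equal. Take any $k<K$ arms. If no count exceeds $n_{k+1}$, their total is at most $kn_{k+1}\le n_1+\dots+n_k$. Otherwise their complement is full by (1), which gives the same bound. ∎

The next lemma is the main step. It shows that arms which have shared a budget can end far apart only if $V$ is large.

**Lemma 8.** *Label the arms by their final ranks, so that $x_1\ge\dots\ge x_K$. Fix $r$, and let $a\ge r$ be the least index with $N_1+\dots+N_a=n_1+\dots+n_a$. Then $(N_1,\dots,N_a)\prec(n_1,\dots,n_a)$, and*
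$$(x_r-x_a)^2\le V\Big(\frac1{n_a}-\frac1{N_r}+\eta\Big),\qquad\eta=\frac{8K^2}{n_K^2}.$$

*Proof.* The majorization follows from Lemma 7(3). In particular $N_r\ge n_a$, so we may assume $a>r$.

Let $X_j(l)$ be the empirical mean of arm $j$ after $l$ pulls of that arm. Put
$$d_l=\max_{j:\,N_j>l}|X_j(l+1)-X_j(l)|,$$
with $\max\emptyset=0$. The $(l+1)$-th pull of arm $j$ increases its sum of squared deviations by $l(l+1)(X_j(l+1)-X_j(l))^2$. Therefore
$$\sum_{l\ge1}l(l+1)d_l^2\le V.\tag{7}$$

Time $t$ means the moment after the $t$-th pull overall. Let $h_k(t)$ be the least empirical mean, and $\nu_k(t)$ the least count, among arms $1,\dots,k$ at time $t$.

For $r\le k<a$, the choice of $a$ gives $\sum_{j>k}N_j\ge S_k+1$. Let $\tau_k$ be the number of the last pull of any arm $j>k$, and set $\tau_{r-1}=\bar n$. Then $K<\tau_{a-1}\le\dots\le\tau_r\le\tau_{r-1}$.

*Step 1. For $r\le k<a$ there is $l_k\ge n_K-1$ with*
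$$h_k(\tau_k)\le h_{k+1}(\tau_k)+d_{l_k}.\tag{8}$$

At time $\tau_k-1$ the set $\{k+1,\dots,K\}$ is full. One of its arms is pulled next, so it is not a bottom segment. Thus some arm $i\le k$ is ranked below some arm $j>k$ at that time.

The mean of $j$ is then at most $x_j+d_{N_j-1}$, because $j$ has at most one pull left. Pull $\tau_k$ does not affect arm $i$. Hence $h_k(\tau_k)\le x_{k+1}+d_{N_j-1}$. Since $h_{k+1}(\tau_k)=\min\{h_k(\tau_k),x_{k+1}\}$ and $N_j\ge n_K$, (8) follows.

*Step 2. For $r\le k<a$,*
$$h_k(\tau_{k-1})-h_k(\tau_k)\le\sum_{l=\nu_k(\tau_k)}^{\nu_k(\tau_{k-1})}d_l.\tag{9}$$

After time $\tau_k$ only arms $1,\dots,k$ are pulled. Split pulls $\tau_k+1,\dots,\tau_{k-1}$ into consecutive rounds according to the value $l$ of $\nu_k$ just before the pull. It suffices to show that the net increase of $h_k$ in round $l$ is at most $d_l$.

A pull can increase $h_k$ only if the pulled arm is ranked lowest among $1,\dots,k$. All these arms are then unfrozen, so the pulled arm has count $l$.

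Suppose the first increasing pull of the round is of arm $i$. Then $X_i(l)$ is at most the value of $h_k$ at the start of the round. Until $i$ is pulled again,
$$h_k\le X_i(l+1)\le X_i(l)+d_l.$$

Suppose $i$ is pulled again in the same round. Its count is then $l+1$, so that pull does not increase $h_k$. At that moment every arm $j\le k$ with count $l$ is frozen. For such a $j$, let $G_j$ consist of $j$ and those arms of $\{k+1,\dots,K\}$ ranked below $j$. By Lemma 7(2), $G_j$ is full.

The set $G_j$ does not change while $j$ has count $l$. Whenever $j$ has count $l$ and is lowest among $1,\dots,k$, the set $G_j$ is a bottom segment, so $j$ is frozen. Hence no later pull of the round increases $h_k$. This proves (9).

*Step 3. We have $\nu_{a-1}(\tau_{a-1})\ge n_a$.*

At time $\tau_{a-1}$, arms $a,\dots,K$ have their final counts. These satisfy $\sum_{j>a}N_j=S_a$ and $N_a>n_a$. By Lemma 7(1), the set $\{j,a+1,\dots,K\}$ is full at that time for every $j<a$. So the count of $j$ is at least $n_a$.

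*Step 4. Summation.* Add (8) and (9) over $r\le k<a$, using $h_r(\tau_{r-1})=x_r$ and $h_a(\tau_{a-1})\le x_a$.

The intervals $[\nu_k(\tau_k),\nu_k(\tau_{k-1}))$ are disjoint, because $\nu_{k+1}(\tau_k)\le\nu_k(\tau_k)$. They lie in $[n_a,N_r)$, by Step 3 and because $r\le k$. The remaining terms are the right endpoints and the $d_{l_k}$. Therefore
$$x_r-x_a\le\sum_l\big(\mathbf 1_{\{n_a\le l<N_r\}}+e_l\big)d_l,$$
where $e_l\ge0$, $\sum_le_l\le2K-2$, and $e_l=0$ for $l<n_K-1$. Moreover,
$$\sum_l\frac{(\mathbf 1_{\{n_a\le l<N_r\}}+e_l)^2}{l(l+1)}\le\frac1{n_a}-\frac1{N_r}+\frac{4K^2}{n_K(n_K-1)}\le\frac1{n_a}-\frac1{N_r}+\eta.$$
Cauchy–Schwarz and (7) finish the proof. ∎

## 6. The least action of an error

We first adapt the vector $p$ of Lemma 4 to the realized counts.

**Lemma 9.** *Let $2\le r\le a$, let $(N_1,\dots,N_a)\prec(n_1,\dots,n_a)$, and put $\kappa=1/n_a-1/N_r\ge0$. For every $p\in[0,\infty)^{a-1}$ there is $q=(q_j)_{j\le a,\,j\ne r}$ with $q\prec p$ and*
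$$\frac{|p|^2}{N_r}+\sum_{j\ne r}\frac{q_j^2}{N_j}+(|p|-q_1)^2\kappa\ \le\ \frac{|p|^2}{n_a}+\sum_{j<a}\frac{p_j^2}{n_j}.$$

*Proof.* Put $Q=\sum_{j<a}p_j^2/n_j$. For $M=(N_j)_{j\ne r}$ we need $q\prec p$ with
$$\sum_j\frac{q_j^2}{M_j}+(|p|-q_1)^2\kappa\le Q+|p|^2\kappa.\tag{10}$$

Choose $k<a$ with $n_k\ge N_r\ge n_{k+1}$. Put $y=n_k+n_{k+1}-N_r$ and
$$\tilde n=(n_1,\dots,n_{k-1},y,n_{k+2},\dots,n_a).$$
This vector is nonincreasing. Any $m$ entries of $M$ sum to at most $n_1+\dots+n_m$, and also to at most $n_1+\dots+n_{m+1}-N_r$. Hence $M\prec\tilde n$.

For fixed $\kappa$, the left side of (10) is jointly convex in $(q,M)$. So it suffices to prove (10) when $M$ is a permutation of $\tilde n$.

We claim that there are $q\prec p$ and an index $z$ at which $M$ is smallest such that
$$\sum_jq_j^2/M_j\le Q+q_z^2\kappa.\tag{11}$$
The claim is invariant under permutations, so take $M=\tilde n$ and let $z$ be its last index.

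- If $k=a-1$, take $q=p$. Convexity gives $1/y+1/N_r\le1/n_{a-1}+1/n_a$. Thus $1/y\le1/n_{a-1}+\kappa$, and (11) follows.
- If $k<a-1$, let $n'$ be $\tilde n$ with its last entry $n_a$ replaced by $N_r$. Then $n'$ is a convex combination of two permutations of $(n_1,\dots,n_{a-1})$. The same combination of permutations of $p$ gives $q$ with $\sum_jq_j^2/n'_j\le Q$, by joint convexity. Restoring the last entry adds $q_z^2\kappa$.

Return to an arbitrary permutation $M$ of $\tilde n$. If $q_1<q_z$, exchange these two entries of $q$. This does not increase $\sum_jq_j^2/M_j$, because $M_z\le M_1$. In either case we obtain $\sum_jq_j^2/M_j\le Q+q_1^2\kappa$. Now (10) follows from $q_1^2+(|p|-q_1)^2\le|p|^2$. ∎

**Proposition 10.** *On every trajectory on which the algorithm fails to recommend $i^*(\mu)$,*
$$A(\mu)\ge\frac{L}{(1+n_1\eta)H(\mu)}.$$

*Proof.* Label the arms by their final ranks, and let $r=i^*(\mu)\ge2$. Take $a$ from Lemma 8.

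Since $n\ge Lw$, Lemmas 4 and 5 give $p\in\mathcal P_{a-1}$ with
$$\frac{|p|^2}{n_a}+\sum_{j<a}\frac{p_j^2}{n_j}\le\frac1L.$$
Take $q$ from Lemma 9. Then $q\in\mathcal P_{a-1}$ and $|q|=|p|$. With sums over $j\le a$, $j\ne r$,
$$H(\mu)^{-1/2}\le\sum_jq_j(\mu_r-\mu_j)=|p|(\mu_r-x_r)+\sum_jq_j(x_j-\mu_j)+\sum_jq_j(x_r-x_j).$$

We have $x_1\ge x_r$, and $x_j\ge x_a$ for $j\le a$. By Lemma 8, the last sum is therefore at most
$$(|p|-q_1)(x_r-x_a)\le(|p|-q_1)\sqrt{\kappa+\eta}\,\sqrt V.$$

Cauchy–Schwarz, the decomposition (4) and Lemma 9 now give
$$\frac1{H(\mu)}\le A(\mu)\Big[\frac{|p|^2}{N_r}+\sum_j\frac{q_j^2}{N_j}+(|p|-q_1)^2(\kappa+\eta)\Big]\le A(\mu)\Big[\frac1L+|p|^2\eta\Big].$$
Finally, $|p|^2\le n_a/L\le n_1/L$. ∎

**Proof of Theorem 1.** If the $t$-th pull is of arm $j$ and has average $Y$, put $Z_t=\sqrt s\,(Y-\mu_j)/\sigma$. Then $\sum_tZ_t^2=sA(\mu)/\sigma^2$.

Conditionally on the past, $Z_t$ is $1$-sub-Gaussian. For $0<\lambda<1$ and an independent standard normal variable $G$,
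$$\mathbb E\big[e^{\lambda Z_t^2/2}\mid\text{past}\big]=\mathbb E\big[e^{\sqrt\lambda\,GZ_t}\mid\text{past}\big]\le\mathbb E\,e^{\lambda G^2/2}=(1-\lambda)^{-1/2}.$$
Iterating this bound, and applying Markov's inequality with Proposition 10, we get
$$P_\mu(\text{error})\le(1-\lambda)^{-\bar n/2}\exp\Big(-\frac{\lambda sL}{2\sigma^2(1+n_1\eta)H(\mu)}\Big).$$

Here $\bar n=W\sqrt T+O(1)$, $sL=(1-O(T^{-1/2}))T/W$ and $n_1\eta=O(T^{-1/2})$. The constants depend only on $K$ and $f$. Taking $\lambda=1-T^{-1/2}$ proves (b).

Rewards in $[0,1]$ are $\frac14$-sub-Gaussian by Hoeffding's lemma. So (b) gives $R^*\ge1/(2\sigma^2W)$ in both models. Together with Proposition 6, this proves (a). ∎

## 7. The standard complexities

The function $\min_j\Delta_j$ is concave. For $H_1$, the function $f$ is a multiple of the power mean with exponent $-2$, which is concave.

For $H_{\rm so}$, the set $\{f\ge1\}$ is the projection of the set of pairs $(\Delta,u)$ satisfying
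$$\Delta_j\ge\sqrt2\,\sigma\,\big\|(u_{i^*}^{-1/2},u_j^{-1/2})\big\|_2\qquad\text{for all }j\ne i^*.$$
The right side is convex in $u$, so $\{f\ge1\}$ is convex. A positive function that is homogeneous of degree one and has this property is concave. The other conditions for regularity are immediate in all three cases.

For $H_1$ and $H_{\rm so}$, the function $f_m$ is given by the same formula with $m$ gaps, so $w_a$ does not depend on $K$. Put $g_m=f_m(1,\dots,1)^2$. Then
$$g_m=\frac1m\ \text{ for }H_1,\qquad g_m=\frac1{2\sigma^2(1+\sqrt m)^2}\ \text{ for }H_{\rm so}.$$

**Proof of Corollary 2.** Since $w_1=w_2$, symmetry and concavity allow us to take $\Delta_1=\Delta_2$ in the formula for $w_3$. Maximizing the resulting quadratic gives
$$\frac1{w_3}=\frac1{g_2}-\frac1{2w_1}.$$
For $H_1$ this gives $w_3=4/7$, so $2W=64/7$ when $K=3$. For $H_{\rm so}$ it gives $2\sigma^2(w_1,w_2,w_3)=(\frac12,\frac12,\frac{\sqrt2-1}2)$, so $\rho_3=(1+\sqrt2)/2$.

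The remaining statements follow by summing the bounds
$$g_m<w_{m+1}<(1+1/m)\,g_m\qquad(m\ge2).\tag{12}$$

For the left inequality, take $\Delta=(1+t,\dots,1+t)$ in (3) with small $t>0$.

For the right inequality, symmetry and concavity show that the constant vector with entries $\sqrt{g_m}/m$ lies in $\mathcal P_m$. By Lemma 4 and the minimality of $w_{m+1}$,
$$1\le g_m\Big(\frac1{w_{m+1}}+\frac1{m^2}\sum_{j\le m}\frac1{w_j}\Big)\le\frac{(1+1/m)g_m}{w_{m+1}}.$$
It follows that $w_{m+1}\le\frac32g_1<w_1$. So the second inequality in this display is strict, which proves (12).

In particular, for $H_{\rm so}$ we have $2\sigma^2w_{m+1}=1/m+O(m^{-3/2})$, which gives the asymptotics of $\rho_K$. ∎

## 8. Proof of Proposition 3

Let $K=3$ and $\sigma=1$. Put $H=1$ at the three standard basis vectors $\mathbf e_1,\mathbf e_2,\mathbf e_3$, and $H=36H_1$ at all other instances. We show that
$$R^*(H)\le\frac{23}{192}<\frac3{25}\le R^{\rm go}(H).$$

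**The oracle.** Label the arms so that $x_1$ is largest, and recommend arm 1. Spread mass $1/25$ uniformly over the arms. If $i^*(\mu)\ne1$, then $\sum_i(x_i-\mu_i)^2\ge\Delta_1^2/2$. So every such $\mu$ that is not a basis vector has value at least $36\cdot\frac1{75}\cdot\frac14=\frac3{25}$.

Distribute the remaining mass $24/25$ in proportions $v$, chosen as follows.

- If $x_1\ge\frac12$, take $v_1=1$.
- Otherwise take $v_1=0$ and $v_2(\frac12-x_2)=v_3(\frac12-x_3)$.

In both cases $\sum_iv_i(x_i-\mu_i)^2\ge\frac14$ for $\mu=\mathbf e_2$ and $\mu=\mathbf e_3$. In the second case, expand the squares about $x_i=\frac12$ and note that the linear terms cancel. The value is therefore at least $\frac{24}{25}\cdot\frac18=\frac3{25}$.

**An arbitrary algorithm.** Let $T$ be even, and define a law $Q$ with unit-variance Gaussian rewards as follows. For the first $T/2$ samples, every arm has mean $\frac13$. Let $i$ and $j$ be the two least sampled arms at that time, with sample sizes $T_i\le T_j$. Then $T_i+T_j\le T/3$ and
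$$t:=\frac{T_j-T_i}{3T}\le\frac1{12}.$$
For the remaining samples, arm $i$ has mean $\frac12-t$, arm $j$ has mean $\frac12+t$, and the third arm has mean $0$.

Sum, over all samples, the squared difference between the mean under $Q$ and the mean under $\mathbf e_i$. The sum is at most
$$\frac T{18}+\frac{T_i}3+\frac T2\Big(\frac12+t\Big)^2=\frac T{18}+\frac{T_i+T_j}6+\frac T8+\frac{Tt^2}2\le\frac{23T}{96}.$$
For $\mathbf e_j$, replace $T_i$ by $T_j$ and $t$ by $-t$ on the left. This gives the same bound.

For each fixed $l$, the log-likelihood ratio $\log(dQ/dP_{\mathbf e_l})$ is half the corresponding sum, plus a $Q$-martingale with variance at most $T$. The recommendation is wrong for at least one of $\mathbf e_i$ and $\mathbf e_j$.

By Chebyshev's inequality, for large $T$ there is thus an $l\in\{1,2,3\}$ such that, with $Q$-probability at least $\frac14$, the recommendation differs from $l$ and $\log(dQ/dP_{\mathbf e_l})\le23T/192+T^{2/3}$. Hence
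$$P_{\mathbf e_l}(\text{error})\ge\tfrac14\exp\big(-23T/192-T^{2/3}\big).$$
Some $l$ occurs for infinitely many $T$, so $R^*(H)\le23/192$. ∎

## 9. Scope

The algorithm uses the budget $T$. Its optimality concerns the worst-case exponent as $T\to\infty$ with $K$ fixed. The complexity $H_2$ of [1] is not regular for $K\ge3$, because $H_2^{-1/2}$ is not concave, and we do not determine its exact minimax rate.
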